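\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\ps}{p_c^{\mathrm{site}}}
\newcommand{\pb}{p_c^{\mathrm{bond}}}

\begin{document}

\title[The hexagonal site percolation threshold]{The site percolation threshold of the hexagonal lattice is less than $1/\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1980, Kondor conjectured that the critical probability of site percolation on the hexagonal lattice is $1/\sqrt2$. Simulations have long contradicted this value, but rigorous bounds have not excluded it. We disprove the conjecture by showing that the critical probability lies between $0.6777$ and $0.707$. The previous bounds were $0.656246$ and $0.739695$. The proof deforms the model to a self-dual one, and controls the deformation with an explicit inequality between the two ways in which a vertex of degree three can be pivotal. The same method improves the bounds on the bond percolation thresholds of the kagome and $(3,12^2)$ lattices.
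\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \textit{site percolation} on an infinite graph, each vertex is open with probability $p$, independently of the others. The \textit{critical probability} $\ps$ is the infimum of those $p$ for which there is an infinite open path with positive probability. Opening edges instead of vertices defines \textit{bond percolation} and $\pb$. We denote the hexagonal lattice by $\HH$. It is bipartite, and in \textit{site-bond percolation} on $\HH$ with parameters $(r,s,t)$, the vertices of the two classes are open with probabilities $r$ and $s$, and the edges with probability $t$.

\smallskip

In \cite{SE64}, Sykes and Essam used the star-triangle transformation to predict that $\pb(\HH)=1-2\sin(\pi/18)$, which was proved by Wierman (\cite{W81}). The value of $\ps(\HH)$ is not known. Wu (\cite{Wu79}) conjectured a formula for the critical point of the kagome lattice, and a closely related argument led Kondor (\cite{K80}) to conjecture that
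$$
\ps(\HH)=1/\sqrt2=0.707106\ldots.
$$
For percolation, both predictions are instances of the surface
\begin{equation}\label{wu}
rs(3t^2-t^3)=1
\end{equation}
for the site-bond model (see \cite{Wu10}). When $s=1$, the model is self-dual on this surface, and (\ref{wu}) is known to be the true critical condition (\cite{CL06}, \cite{BR10}).

\smallskip

Kondor's value is not supported by numerical work. Vicsek and Kert\'esz (\cite{VK81}) estimated the threshold to be $0.6973\pm0.0008$, and a more recent estimate is $0.6970402$ (\cite{FDB08}). Riordan and Walters (\cite{RW07}) obtained narrow confidence intervals, which depend on random sampling. The proved bounds have been much weaker. The best that we know of,
$$
0.656246<\ps(\HH)<0.739695,
$$
were obtained by Wierman (\cite{W22}) with the substitution method. This method was used by Wierman, Yu and Huang (\cite{WYH15}) to disprove a conjecture of Tsallis on the kagome lattice. It has also given the intervals $(0.522551,0.526490)$ and $(0.739773,0.741125)$ for the bond thresholds of the kagome and $(3,12^2)$ lattices (see \cite{W16}, \cite{W17}).

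\smallskip

In this paper we prove that
$$
0.6777\le \ps(\HH)\le 0.707<1/\sqrt2
$$
(Theorem \ref{hexthm}). Thus Kondor's conjecture is false, and (\ref{wu}) is not the critical surface of the site-bond model. We also prove that
$$
0.5233\le\pb(\text{kagome})\le0.525,\qquad 0.7401\le\pb(3,12^2)\le0.7406
$$
(Theorem \ref{kagthm}). The first of these intervals still contains Wu's value $0.5244297\ldots$, which we do not rule out. The proofs involve no computer enumeration.

\smallskip

We move from the self-dual model to the model of interest along a curve of parameters, and compare pivotal probabilities along the way. This strategy is familiar from the work of Aizenman and Grimmett (\cite{AG91}) and Grimmett and Stacey (\cite{GS98}) on strict inequalities, where any positive constant in the comparison is enough. Here the value of the constant matters. A vertex can be pivotal for a connection with either two or three of its neighbors attached to the endpoints. If $a$ and $b$ are the probabilities of these two situations, then moving within the surface (\ref{wu}) has no first order effect exactly when $a=b$. To get below the surface, we have to show that $a>b$ along most of the curve. We do this by pruning the open cluster of a redundant neighbor (Theorem \ref{localthm}).

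\section{Site-bond percolation on the hexagonal lattice}

\subsection{Stars}

We take the two vertex classes of $\HH$ to be
$$
A=\{(i,j,k)\in\Z^3:i+j+k=1\},\qquad B=\{(i,j,k)\in\Z^3:i+j+k=0\},
$$
two vertices being adjacent if they differ by a unit vector. Vertices of $A$, vertices of $B$ and edges are independently open with probabilities $r,s,t\in(0,1]$ respectively. A path is \textit{open} if all its vertices and edges are open, including its endpoints. Two vertices are \textit{connected} if there is an open path between them. The model \textit{percolates} if there is an infinite open path with positive probability.

The \textit{star} $w$, for $w\in B$, consists of $w$ and its three edges. It \textit{joins} two neighbors of $w$ if $w$ and the two corresponding edges are open, whatever the states of the neighbors. Let
$$
P=st^2,\qquad Q=s(2t^2-t^3).
$$
A star joins a given pair of neighbors with probability $P$, and it joins a given neighbor to at least one other with probability $Q$. It joins all three with probability $2P-Q$, and a given pair but not the third with probability $Q-P$. Since $t=2-Q/P$ and $s=P/t^2$, we may use $(P,Q)$ as parameters in place of $(s,t)$. They range over the convex set
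$$
\Omega=\{(P,Q):0<P\le Q\le 2P-P^{3/2}\}.
$$
The boundary $P=Q$ corresponds to $t=1$, and the other boundary to $s=1$.

For $\alpha,\beta\in[0,1]$, define
$$
\phi(\alpha,\beta)=(\alpha+\beta-2\alpha\beta)P+\alpha\beta\, Q.
$$
If two neighbors of $w$ are independently marked with probabilities $\alpha$ and $\beta$, this is the probability that the star joins the third neighbor to a marked one. It is non-decreasing in $\alpha$ and $\beta$, and $\phi(1,1)=Q$.

\subsection{The self-dual case}

The following criterion was found by Scullard (\cite{S06}), Ziff (\cite{Z06}) and Chayes and Lei (\cite{CL06}). It was proved in this generality by Bollob\'as and Riordan.

\begin{theorem}[\cite{BR10}, see Example 1.2]\label{brthm}
Suppose that the upward triangles of the triangular lattice connect their corners according to independent, identically distributed random partitions. Let $p_3>0$ be the probability that all three corners are connected and $p_0$ the probability that no two are. Then there is an infinite component if and only if $p_3>p_0$.
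\end{theorem}

When $s=1$, we may regard $B$ as the triangular lattice and the vertices of $A$ as its upward triangles. Then $p_3=rt^3$ and $p_0=1-3rt^2+2rt^3$, and we obtain:

\begin{corollary}\label{selfdual}
If $s=1$, the model percolates if and only if $r(P+Q)>1$.
\end{corollary}

\subsection{Pivotal stars}\label{pivotal}

Let $G=\HH/nB$ be the quotient of $\HH$ by the translations in $nB$, where $n$ is so large that balls of radius $10$ embed. Fix distinct vertices $o,u$ of class $A$ in $G$. Let $v$ be a vertex of class $B$, and consider the configuration on $G-v$. A vertex is \textit{live} if it is connected to $o$ or $u$ in $G-v$. Two vertices are \textit{opposed} if, in $G-v$, one is connected to $o$, the other is connected to $u$, and $o$ is not connected to $u$. Define
\begin{align*}
a_v&=\PP(\text{two neighbors of $v$ are opposed and the third is not live}),\\
b_v&=\PP(\text{two neighbors of $v$ are opposed and the third is live}).
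\end{align*}
Conditioning on the configuration on $G-v$ gives
\begin{equation}\label{russo}
\PP(o\leftrightarrow u\text{ in }G)=\PP(o\leftrightarrow u\text{ in }G-v)+a_vP+b_vQ.
\end{equation}
We call $v$ \textit{regular} if its distance from $\{o,u\}$ is greater than $3$.

\section{An inequality for pivotal probabilities}

\subsection{Pruning a random tree}

Consider a finite rooted tree of height $j$ in which the nodes of any given depth less than $j$ all have one child or all have two children. Let the nodes be independently open, with positive probabilities depending only on the depth. Let $K$ be the set of nodes that are open together with all their ancestors. Let $\Sigma_i$ be the event that $K$ contains a node of depth $i$, and let $\Sigma_{-1}$ be the sure event.

\begin{lemma}\label{prune}
Let $h$ be a function of the configuration that does not decrease when a node of $K$ is closed. Then $\EE[h\mid\Sigma_l]\le\EE[h\mid\Sigma_i]$ for $-1\le i<l\le j$.
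\end{lemma}

\begin{proof}
We use induction on the height. Closing the root shows that $\EE[h\mid\Sigma_0]\le\EE[h]$. So we may assume that $i\ge0$ and condition on the root being open. If the root has one child, we apply the induction hypothesis to the subtree at that child.

Suppose the root has two children. By averaging, we may assume that $h$ is invariant under exchanging the two subtrees. Give a subtree type $2$ if $K$ reaches depth $l$ in it, type $1$ if $K$ reaches depth $i$ but not depth $l$ in it, and type $0$ otherwise. For $i=0$, every subtree counts as reaching depth $i$. Let $q_0,q_1,q_2$ be the probabilities of the types, and let $h_{\alpha\beta}=h_{\beta\alpha}$ be the mean of $h$ given that the types are $\alpha$ and $\beta$. If $q_1=0$ there is nothing to prove. If $q_0=0$, the terms involving type $0$ below are omitted.

Fix the configuration of the second subtree and apply the induction hypothesis to the first. The mean of $h$ over type $2$ is at most its mean over types $1$ and $2$, which is at most its overall mean. Hence $h_{2\beta}\le h_{1\beta}$ and $h_{2\beta}\le h_{0\beta}$ for every $\beta$. In particular,
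$$
h_{22}\le h_{21}\le\min(h_{11},h_{10}),\qquad h_{20}\le h_{10}.
$$
The probability that some subtree has type $0$ is $c=2q_0/(2q_0+2q_1+q_2)$ given $\Sigma_l$, and is $c'=2q_0/(2q_0+q_1)\ge c$ given $\Sigma_i\setminus\Sigma_l$. Therefore
$$
\EE[h\mid\Sigma_l]\le c\,h_{20}+(1-c)h_{21}\le c'h_{10}+(1-c')h_{11}=\EE[h\mid\Sigma_i\setminus\Sigma_l],
$$
which implies the claim.
\end{proof}

\subsection{Twins}

In this subsection and the next, $v$ is a regular vertex and all configurations and paths are in $G-v$. We choose coordinates so that $v=(0,0,0)$. Its neighbors are
$$
x=(1,0,0),\qquad y=(0,1,0),\qquad z=(0,0,1).
$$
Everything that we define or prove for $x$ applies to $y$ and $z$ by permuting coordinates.

Let $\cT_x$ be the following rooted tree, whose nodes are vertices and edges of $G-v$.
\begin{itemize}
\item The root is $x$, and the nodes of depth $1$ are the two edges at $x$.
\item The nodes of depth $2$ are the vertices $(1,-1,0)$ and $(1,0,-1)$, and those of depth $3$ are the four remaining edges at these vertices.
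\item The nodes of depth $4$ are the two \textit{outer leaves} $(2,-1,0)$ and $(2,0,-1)$, and the two leaves
$$
m=(1,-1,1),\qquad m'=(1,1,-1).
$$
\end{itemize}
The only node shared by $\cT_x$ and $\cT_z$ is $m$, and the only node shared by $\cT_x$ and $\cT_y$ is $m'$. We write $K(x)$ and $\Sigma_j(x)$ for the set $K$ and the events $\Sigma_j$ of this tree, and $K_j(x)$ for the set of nodes in $K(x)$ of depth at most $j$. Let $\theta_j=\PP(\Sigma_j(x))$ and $\sigma_j=1/\theta_j-1$. We have
\begin{align*}
\theta_1&=r\big(1-(1-t)^2\big),\\
\theta_3&=r\big(1-(1-Q)^2\big),\\
\theta_4&=r\big(1-(1-\phi(r,r))^2\big),
\end{align*}
and $0\le\sigma_1\le\sigma_3\le\sigma_4$.

Let $\cA_x$ be the event that $y$ and $z$ are opposed and $x$ is not live, so that $a_v=\PP(\cA_x)+\PP(\cA_y)+\PP(\cA_z)$. Let
$$
\cR_x=\cA_x\cap\Sigma_4(x).
$$
On the event defining $b_v$, exactly two of $x,y,z$ are connected to each other. We call these two the \textit{twins}.

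Let $F_j(x)$ be the event that $y$ and $z$ are opposed, and remain opposed when all nodes of $K_j(x)$ are closed. These events decrease with $j$. Closing $K_j(x)$ does not affect any open path that is not connected to $x$. Therefore $\cA_x\subseteq F_j(x)$, and on $F_j(x)\setminus\cA_x$ the vertex $x$ is a twin. Define the \textit{score} $\sigma(x)$ of a twin $x$ to be $\sigma_j$, where $j$ is the largest element of $\{1,3,4\}$ for which $F_j(x)$ occurs. If there is no such $j$, or if $x$ is not a twin, set $\sigma(x)=0$.

\begin{lemma}\label{scorelem}
$\PP(\cA_x)\ge\EE[\sigma(x)]+\PP(\cR_x)/\theta_4$.
\end{lemma}

\begin{proof}
If $y$ and $z$ are opposed in two configurations $\omega_1\le\omega_2$, they are opposed in every configuration between them. It follows that $F_j(x)$ is preserved when a node of $K_j(x)$ is closed. We apply Lemma \ref{prune} to its indicator function on the first $j$ levels of $\cT_x$, with all other states fixed. This gives
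$$
\PP(F_j(x)\cap\Sigma_i(x))/\theta_i\ \ge\ \PP(F_j(x)\cap\Sigma_j(x))/\theta_j\qquad(i<j).
$$
Let $\alpha_i=\PP(\cA_x\cap\Sigma_i(x))$ and $\beta_j=\PP(F_j(x)\setminus\cA_x)$. Since $v$ is regular, $\Sigma_4(x)$ occurs whenever $x$ is live. So the inequality says that $(\alpha_i+\beta_j)/\theta_i\ge(\alpha_j+\beta_j)/\theta_j$, that is,
$$
\alpha_i/\theta_i\ge\alpha_j/\theta_j+(\sigma_j-\sigma_i)\beta_j.
$$
Here $\theta_{-1}=1$ and $\sigma_{-1}=0$. Adding the cases $(i,j)=(-1,1),(1,3),(3,4)$, we get
$$
\PP(\cA_x)\ge\alpha_4/\theta_4+\sigma_1\beta_1+(\sigma_3-\sigma_1)\beta_3+(\sigma_4-\sigma_3)\beta_4.
$$
The last three terms add up to $\EE[\sigma(x)]$.
\end{proof}

We say that $x$ \textit{hangs from} $z$ if $x$ and $z$ are the twins and every open path from $x$ to $\{o,u\}$ passes through $z$. We denote this event by $\cN_{xz}$.

\begin{lemma}\label{twinlem}
Suppose that $x$ and $z$ are the twins.
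\begin{itemize}
\item If $x$ hangs from $z$, then $\sigma(x)=\sigma_4$ and $z$ does not hang from $x$.
\item If neither hangs from the other, then $\sigma(x)+\sigma(z)\ge\min(2\sigma_3,\sigma_1+\sigma_4)$.
\end{itemize}
\end{lemma}

\begin{proof}
Say the twins are connected to $o$. Then $F_j(x)$ occurs if and only if some open path from $o$ to $z$ avoids $K_j(x)$, and similarly for $F_j(z)$. In particular, $x$ hangs from $z$ if and only if $F_1(z)$ fails.

The sets $K_4(x)$ and $K_3(z)$ are disjoint. Follow an open path from $o$ to $x$ up to its first vertex or edge in their union. If this lies in $K_3(z)$, we can continue within $K_3(z)$ to $z$, so $F_4(x)$ occurs. Otherwise we can continue within $K_4(x)$ to $x$, so $F_3(z)$ occurs. Thus if $F_3$ fails for one twin, then $F_4$ occurs for the other. Both statements follow.
\end{proof}

\subsection{Hanging twins}

When one twin hangs from the other, only one of them has a score. We make up the loss using the term $\PP(\cR_x)$ in Lemma \ref{scorelem}. Let
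$$
\theta'=r\big(1-(1-\phi(r,r))(1-\phi(1,r))\big),
$$
so that $\theta_4\le\theta'\le r$, and let
$$
\pi_1=\phi(\theta_4,r),\qquad \pi_2=\phi(\theta_4,\theta'),\qquad \pi_3=\max\big(\pi_2,\ \phi(1,r\phi(r,r))\big).
$$
We assume from now on that $Q<1$, so that $\pi_i\le Q<1$. Define
$$
k_i=\frac{\pi_i}{1-\pi_i},\qquad k=\max(2k_1,\ k_2+k_3).
$$

\begin{lemma}\label{hanglem}
$\PP(\cN_{xy})+\PP(\cN_{xz})\le k\,\PP(\cR_x)$.
\end{lemma}

\begin{proof}
Let $L$ be the set of leaves in $K(x)$. We split $\Sigma_4(x)=\{L\ne\emptyset\}$ into the events
\begin{align*}
C_1&=\{L\text{ contains an outer leaf}\},\\
C_2&=\{L=\{m'\}\text{ or }L=\{m,m'\}\},\\
C_3&=\{L=\{m\}\}.
\end{align*}
We will show that
\begin{equation}\label{classes}
\PP(\cN_{xz}\cap C_i)\le k_i\,\PP(\cA_x\cap C_i),\qquad i=1,2,3.
\end{equation}
The same inequalities then hold for $\cN_{xy}$, with $m$ and $m'$ exchanged. When we add all six, a configuration in $\cR_x$ gets weight $2k_1$ if $L$ contains an outer leaf, weight $2k_2$ if $L=\{m,m'\}$, and weight $k_2+k_3$ otherwise. Since $k_2\le k_3$, the lemma follows.

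\smallskip

\textit{Exploring the live clusters.} Let $\cK$ be the set of vertices connected to $o$ or $u$ in $G-v-z$. Reveal the states of $o$, $u$ and $z$, of all edges with an endpoint in $\cK$, and of both endpoints of each such edge that is open. The revealed data $\xi$ determine $\cK$. Given $\xi$, the remaining states are independent and have their original laws. Call $\xi$ \textit{good} if the following hold:
\begin{itemize}
\item $z$ is open and $x\notin\cK$;
\item exactly one of the two neighbors of $z$ lies in $\cK$, and its edge to $z$ is open;
\item in $G-v-z$, this neighbor and $y$ are opposed.
\end{itemize}
On $\cN_{xz}$, the data are good. Indeed, $z$ is live through a neighbor in $\cK$, while $x\notin\cK$, so an open path from $x$ to $z$ must arrive through a neighbor outside $\cK$.

Fix good data $\xi$, and let $w$ be the neighbor of $z$ outside $\cK$. Let $H$ be obtained from $G-v$ by deleting $\cK$ and all vertices revealed to be closed. The only revealed state in $H$ is that of $z$. Whatever the remaining states are, $y$ and $z$ are opposed. If $x$ is connected to $z$ in $H$, then $\cN_{xz}$ occurs, and otherwise $\cA_x$ occurs. Moreover $L$ can be computed within $H$, and it is empty if $x\notin H$. Thus (\ref{classes}) follows once we prove that, for independent percolation on $H$ with $z$ open,
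\begin{equation}\label{fresh}
\PP(x\leftrightarrow z\text{ in }H\mid C_i)\le\pi_i
\end{equation}
whenever $C_i$ has positive probability.

\smallskip

\textit{A necessary condition for connection.} Extend the configuration on $H$ to $G-v$ using new independent states. We continue to compute $L$ within $H$, so it depends only on states in $\cT_x$. For a neighbor $q\neq z$ of $w$, let $E_q$ be the event that $q$ is open and one of the two stars adjacent to $q$ other than $w$ joins $q$ to an open vertex. Then $\PP(E_q)=\theta_4$. Let $U$ be the event that the star $w$ joins $z$ to some $q$ for which $E_q$ occurs. If $x\leftrightarrow z$ in $H$, then $U$ occurs.

Let $q,q'$ be the two neighbors of $w$ other than $z$. Suppose we fix some states outside the star $w$, and that $E_q$ and $E_{q'}$ then have probabilities $\alpha$ and $\beta$. These events are increasing and do not involve the star $w$. So Harris's inequality (\cite{H60}) gives, under this conditioning,
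\begin{equation}\label{ubound}
\PP(U)=(\alpha+\beta)P-(2P-Q)\,\PP(E_q\cap E_{q'})\le\phi(\alpha,\beta).
\end{equation}

There are two possibilities for $w$. If $w=(-1,0,1)$, then every vertex involved in $U$ has first coordinate at most $0$, whereas every vertex of $\cT_x$ has first coordinate at least $1$. So $U$ is independent of $L$, and $\PP(U)\le\phi(\theta_4,\theta_4)\le\pi_i$ for each $i$.

Now let $w=(0,-1,1)$. Its neighbors are $z$, $m$ and $q=(0,-1,2)$. The event $E_q$ involves no node of $\cT_x$. The stars adjacent to $m$ are $w$, the star $w_1=(1,-1,0)$ in $\cT_x$, and $w_2=(1,-2,1)$. The neighbors of $w_2$ other than $m$ are not in $\cT_x$.

\smallskip

\textit{The event $C_1$.} This is determined by the states of the nodes of $\cT_x$ other than $m$. Given these states, $E_m$ has probability at most $r$. By (\ref{ubound}), $\PP(U\mid C_1)\le\phi(\theta_4,r)=\pi_1$.

\smallskip

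\textit{The event $C_2$.} This occurs exactly when the path from $x$ to $m'$ in $\cT_x$ is an open path of $H$ and $L$ contains no outer leaf. Condition first on this path being open. Then $x$ is open, so $w_1$ joins $m$ to an open vertex with probability $\phi(1,r)$. Independently, $w_2$ does so with probability $\phi(r,r)$. Hence $E_m$ has probability $\theta'$, and $U$ has probability at most $\phi(\theta_4,\theta')=\pi_2$. The event that $L$ contains no outer leaf is decreasing and $U$ is increasing. By Harris's inequality, $\PP(U\mid C_2)\le\pi_2$.

\smallskip

\textit{The event $C_3$.} Condition on all states in $\cT_x$, with $L=\{m\}$. An open path from $x$ to $z$ in $H$ must begin with $x,w_1,m$. The star $w$ joins $z$ to $m$ with probability $P$. If it does not, then the path must leave $m$ through $w_2$ and end with $q,w,z$. In that case $w$ joins $z$ to $q$ but not to $m$, the vertex $q$ is open, and $w_2$ joins $m$ to an open vertex. These three events are independent. So the probability of a connection is at most
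$$
P+(Q-P)\,r\,\phi(r,r)=\phi(1,r\phi(r,r))\le\pi_3.
$$
This proves (\ref{fresh}).
\end{proof}

\subsection{Deforming the parameters}

Define
\begin{equation}\label{lambda}
\lambda=\lambda(r,P,Q)=\min\left(2\sigma_3,\ \ \sigma_1+\sigma_4,\ \ \frac{1+1/k}{\theta_4}-1\right).
\end{equation}

\begin{theorem}\label{localthm}
For every regular vertex $v$, we have $a_v\ge\lambda\, b_v$.
\end{theorem}

\begin{proof}
By Lemma \ref{twinlem}, the six events $\cN_{xz},\cN_{zx},\ldots$ are disjoint. Let $N$ be the sum of their probabilities. We sum Lemma \ref{scorelem} over $x,y,z$, and use Lemma \ref{twinlem} for the scores and Lemma \ref{hanglem} for the remaining terms. This gives
$$
a_v\ge\min(2\sigma_3,\sigma_1+\sigma_4)\,(b_v-N)+\sigma_4N+\frac{N}{k\theta_4}\ge\lambda\, b_v.
$$
\end{proof}

\begin{corollary}\label{compare}
Fix $r$, and let $(P(\tau),Q(\tau))$, $0\le\tau\le1$, be a piecewise $C^1$ curve in $\Omega\cap\{Q<1\}$ along which
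$$
P'\ge0,\qquad \lambda P'+Q'\ge0.
$$
If the model percolates at $\tau=0$, then it percolates at $\tau=1$.
\end{corollary}

\begin{proof}
Fix distinct $o,u\in A$, and let $f_n(\tau)$ be the probability that they are connected in $G=\HH/nB$. If each star is given its own parameters, this probability is affine in the parameters of any one star, as in (\ref{russo}). By the chain rule,
$$
f_n'=\sum_v(a_vP'+b_vQ').
$$
By Theorem \ref{localthm}, regular vertices contribute non-negative terms. There are at most $24$ other vertices, and $b_v\le f_n/Q$ by (\ref{russo}). Therefore $f_n'\ge-24|Q'|f_n/Q$. It follows that $f_n(1)\ge cf_n(0)$, with $c>0$ independent of $n$, $o$ and $u$.

Write $\PP_\tau$ for the model on $\HH$, and let $\vartheta>0$ be the $\PP_0$-probability that $o$ is in an infinite cluster. The infinite cluster is almost surely unique (\cite{BK89}), so by Harris's inequality
$$
\liminf_{n\to\infty}f_n(0)\ge\PP_0(o\leftrightarrow u)\ge\vartheta^2.
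$$
Let $d$ be the distance from $o$ to $u$. For large $n$, $f_n(1)$ is at most the $\PP_1$-probability that $o$ is connected to some vertex at distance $d$. This probability is therefore at least $c\vartheta^2$. Now let $d\to\infty$.
\end{proof}

In particular, percolation is preserved if we increase $Q$ with $P$ fixed until $s=1$. This is a form of Hammersley's comparison of site and bond percolation (\cite{H61}). Together with Corollary \ref{selfdual}, it gives:

\begin{corollary}\label{lower}
If $P<1$ and $r(3P-P^{3/2})\le1$, then the model does not percolate.
\end{corollary}

\section{Critical probabilities}

\subsection{Site percolation on the hexagonal lattice}

Site percolation with parameter $p$ is the case $r=P=Q=p$.

\begin{theorem}\label{hexthm}
$0.6777\le\ps(\HH)\le0.707$. In particular, $\ps(\HH)<1/\sqrt2$.
\end{theorem}

\begin{proof}
For $p=0.6777$ we have $3p^2-p^{5/2}=0.9997\ldots<1$, so the lower bound follows from Corollary \ref{lower}.

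For the upper bound, let $r=0.707$. We start at $s=1$ and $t=0.80224$, where
$$
P_0=0.6435890\ldots,\qquad Q_0=0.7708651\ldots,\qquad r(P_0+Q_0)=1.000019\ldots.
$$
This model percolates by Corollary \ref{selfdual}. We decrease $Q$ from $Q_0$ to $0.707$ along the curve
$$
P=P_0+\int_Q^{Q_0}\kappa(q)\,dq,\qquad \kappa(q)=0.989+1.6\max(q-0.7535,\,0).
$$
At the end of the curve,
$$
P=P_0+0.989\,(Q_0-0.707)+0.8\,(Q_0-0.7535)^2=0.70699\ldots<0.707.
$$
Thus $P\le0.707\le Q$ throughout. Since $2P-P^{3/2}$ is increasing, the curve stays in $\Omega$. After that, we increase $P$ to $0.707$ with $Q$ fixed, and arrive at site percolation with $p=0.707$. By Corollary \ref{compare}, it remains to check that $\kappa(Q)\lambda\ge1$ on the curve.

\smallskip

We begin with the first entry of (\ref{lambda}). Let $g(Q)=1/(2\sigma_3)=\theta_3/(2-2\theta_3)$. This function is increasing, and $g(0.7535)<0.9883$. For $0.7535\le Q\le Q_0$ we have $\theta_3<0.67$, so
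$$
g'(Q)=\frac{r(1-Q)}{(1-\theta_3)^2}\le\frac{0.707\cdot0.2465}{0.33^2}<1.61.
$$
As $Q_0-0.7535<0.02$, it follows that $g\le\kappa$ on $[0.707,Q_0]$. Hence $2\sigma_3\kappa\ge1$.

\smallskip

For the other two entries we use bounds that are uniform along the curve. We have $\kappa\le1$ on $[0.707,0.76]$. On $[0.76,Q_0]$, the function $\kappa$ is linear and at most $1.017$. Therefore
$$
P+Q\le P_0+Q_0+\tfrac12\cdot0.011\cdot0.017<1.4146.
$$
Also $P\le0.707$ and $Q\le0.7709$. For fixed $\alpha$ and $\beta$, the quantity $\phi(\alpha,\beta)$ is linear in $(P,Q)$ with non-negative coefficients. So on the curve it is at most the larger of its values at $(0.6437,0.7709)$ and $(0.707,0.7076)$. The following table lists these values, rounded up.
$$
\begin{array}{c|c|c}
(\alpha,\beta)&(P,Q)=(0.6437,0.7709)&(P,Q)=(0.707,0.7076)\\ \hline
(r,r)&0.6521&0.6467\\
(1,r)&0.7337&0.7075\\
(0.6215,\ r)&0.6283&0.6289\\
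(0.6215,\ 0.6415)&0.6071&0.6114\\
(1,\ 0.4611)&0.7024&0.7073
\end{array}
$$
The first two rows give
\begin{gather*}
\theta_4\le0.707(1-0.3479^2)<0.6215,\qquad r\phi(r,r)<0.4611,\\
\theta'\le0.707(1-0.3479\cdot0.2663)<0.6415.
\end{gather*}
The last three rows then give $\pi_1\le0.6289$, $\pi_2\le0.6114$ and $\pi_3\le0.7073$. Hence $k_1<1.7$, $k_2<1.574$ and $k_3<2.417$, so that $k<4$. Using $\theta_1\le r$, we obtain
\begin{gather*}
\sigma_1+\sigma_4\ge\frac1{0.707}+\frac1{0.6215}-2>1.02,\\
\frac{1+1/k}{\theta_4}-1\ge\frac{1.25}{0.6215}-1>1.0112.
\end{gather*}
Since $\kappa\ge0.989$ and $0.989\cdot1.0112>1$, we have $\kappa\lambda\ge1$.
\end{proof}

\subsection{Bond percolation on the kagome and $(3,12^2)$ lattices}

Both of these lattices have one triangle for each vertex of $\HH$. In the kagome lattice, neighboring triangles share a corner. In the $(3,12^2)$ lattice, their corners are linked by an edge. We recall from \cite{Wu10} and \cite{ZG09} how to rewrite bond percolation on them as site-bond percolation on $\HH$.

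A triangle whose edges are open with probability $p$ connects two given corners with probability $c_2=p+p^2-p^3$, and all three with probability $c_3=3p^2-2p^3$. By symmetry, these two numbers determine the law of the partition of the corners. Provided $c_2^3\le c_3^2$, the same law is produced by a central vertex, open with probability $c_2^3/c_3^2$, and three edges from it to the corners, each open with probability $c_3/c_2$. Combining edges in series, we find that the bond model percolates if and only if the site-bond model on $\HH$ does, with
$$
r=s=\frac{c_2^3}{c_3^2},\qquad t=\begin{cases}(c_3/c_2)^2&\text{for the kagome lattice},\\ p\,(c_3/c_2)^2&\text{for the $(3,12^2)$ lattice.}\end{cases}
$$

\begin{theorem}\label{kagthm}
We have
$$
0.5233\le\pb(\mathrm{kagome})\le0.525,\qquad 0.7401\le\pb(3,12^2)\le0.7406.
$$
\end{theorem}

\begin{proof}
The parameters of the four site-bond models are as follows, to within $10^{-6}$.
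$$
\begin{array}{c|c|c|c|c}
&p&r&P&Q\\ \hline
\text{kagome}&0.5233&0.976857&0.437636&0.582349\\
(3,12^2)&0.7401&0.991631&0.430150&0.576995\\ \hline
\text{kagome}&0.5250&0.976900&0.440407&0.585111\\
(3,12^2)&0.7406&0.991667&0.431125&0.577986
\end{array}
$$
In the first two rows, $r(3P-P^{3/2})$ equals $0.9997\ldots$ and $0.9998\ldots$. Corollary \ref{lower} gives the lower bounds.

For the last two rows, we start from the models with the same $r$, with $s=1$, and with the following values of $t$.
$$
\begin{array}{c|c|c|c|c}
&t&P_0&Q_0&r(P_0+Q_0)\\ \hline
\text{kagome}&0.66164&0.437767&0.585890&1.00001\ldots\\
(3,12^2)&0.65590&0.430205&0.578238&1.00003\ldots
\end{array}
$$
These percolate by Corollary \ref{selfdual}. We move along the straight segment from $(P_0,Q_0)$ to $(P,Q)$, which lies in $\Omega$. In both cases
$$
0<Q_0-Q<0.3\,(P-P_0).
$$
Along the segment, $Q$ decreases and $t=2-Q/P$ increases, so $Q\le0.586$ and $t\le0.672$. Hence $\theta_1\le1-0.328^2$ and $\theta_3\le1-0.414^2$, which give $\sigma_1>0.12$ and $\sigma_4\ge\sigma_3>0.2$. Since $\pi_i\le Q$, we also have $k<3$. Therefore $\lambda>0.32$, and Corollary \ref{compare} gives the upper bounds.
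\end{proof}

\subsection{Comparison with the $(4,8^2)$ and $(4,6,12)$ lattices}

The number $1/\sqrt2$ separates $\HH$ from two other Archimedean lattices of degree three.

\begin{corollary}
$\ps(\HH)$ is strictly less than both $\ps(4,8^2)$ and $\ps(4,6,12)$.
\end{corollary}

\begin{proof}
In each of these lattices, the edges that lie in no square form a perfect matching. In site percolation, these edges independently have both ends open with probability $p^2$. Contracting the squares yields the square lattice and the kagome lattice respectively, and turns an infinite open path into an infinite cluster of such edges. Both contracted lattices have $\pb\ge1/2$, by \cite{H60} and Theorem \ref{kagthm}. So both site thresholds are at least $1/\sqrt2$, and Theorem \ref{hexthm} applies.
\end{proof}

\section{Further questions}

The following problems are not settled by our estimates.
\begin{itemize}
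\item Is Wu's value $0.5244297\ldots$ strictly greater than $\pb(\text{kagome})$? The numerical estimate is $0.524405$ (\cite{FDB08}). By the proof of Corollary \ref{compare}, it would be enough to have $a_v\ge(1+\varepsilon)b_v$ near the relevant curve, on which $r\approx0.977$. The constant in Theorem \ref{localthm} is far too small there.

\item Ziff and Gu (\cite{ZG09}) conjectured that a certain linear approximation to the critical curve for $r=s$ is an upper bound. For site percolation, this would give $\ps(\HH)\le0.69891\ldots$. How close to this value can one get by pruning larger neighborhoods?

\item Our lower bounds use only $b_v\ge0$. Is there a good lower bound for $\sum_vb_v$ in terms of $\sum_va_v$? It could show that $\pb(\text{kagome})>0.524$.
\end{itemize}

\end{document}
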